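\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ve}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\begin{center}
{\large\bf Open-Loop Control of Colored Noise in an Infinite Cascade\\
of Nonlinear Maps}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf ABSTRACT}
\end{center}
A uni-directional chain of stable maps with unit coupling amplifies the noise
that enters its first stage. We prove that this amplification can be stopped,
without feedback and without changing the elements, by reversing the polarity
of the links according to a schedule fixed in advance. One schedule works for
every real-analytic map with a linearly stable fixed point, in any dimension,
and for noise of any color. Below an amplitude threshold that does not depend on
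the length, the full nonlinear response is bounded along the infinite chain,
and at the stages $m=2^k$ it converges to the input. The period of the first $m$
links is optimal up to a factor $(\ln\ln m)^2$. We also show that opposite
pairing and linear noise feedback fail for logistic maps, and we give a sharp
lower bound on the linear response under periodic schedules.\\
PACS number(s): 05.45.Ra, 05.40.Ca, 02.30.Yy.

\section{Introduction}

A chain of stable elements need not be stable as a whole, because a disturbance
may decay at each site and still grow as it travels. In open flows this is the
convective instability behind noise-sustained structures~\cite{deissler}. In
control theory it is called string instability~\cite{seiler}. Hsu, Chern, Lin
and Chen~\cite{hsu} studied it in a chain of maps, each driven by the deviation
of its predecessor from the fixed point. For a small multiplier $M$ and white
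noise of variance $D$, they found the variance $(1+m^2M^2)D$ at stage $m$.
Alternating the multipliers $M$ and $-M$ (opposite pairing) lengthens the usable
chain from order $|M|^{-1}$ to order $M^{-2}$. An unlimited chain was obtained
only with a feedback that cancels $M$ in every stage. All of these results
concern the linearized maps.

Later work has mostly dealt with vehicle strings. Impossibility theorems are
known for broad classes of linear time-invariant
controllers~\cite{seiler,middleton}, and for identical nonlinear time-varying
controllers when every vehicle is disturbed~\cite{farnam}. The usual sufficient
conditions for nonlinear strings require that a single element does not
amplify; see, for example, Ref.~\cite{besselink}. The closest positive result
known to us is due to Pates~\cite{pates}. He bounds the gain of an infinite
linear string by giving each vehicle its own feedback controller, so that the
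amplified frequency bands never overlap. That design is linear and is built on
the model of the element. Open-loop modulation in space and time has been shown
numerically to suppress a different instability, in the Ginzburg--Landau
equation~\cite{kumar}.

In this paper we obtain an unlimited chain in the model of Ref.~\cite{hsu}
without linearization, without small $M$, without feedback, and without
knowledge of the map. The only control is the polarity of each link. Polarity
reversal is familiar from chopper amplifiers~\cite{enz}. Our schedule borrows
the recursive structure of concatenated and Walsh dynamical
decoupling~\cite{khodjasteh,hayes}, and the idea of choosing the control at
random~\cite{viola}. The estimates for concatenated decoupling treat linear
evolution and, at a fixed pulse interval, apply up to a finite level of
concatenation~\cite{khodjasteh}. Here the operators are nonlinear and the
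recursion has to converge through infinitely many levels.

\section{Stochastic response with switched links}

Let $f$ be a real-analytic map of $\mathbb R^N$ near a fixed point $\bar x$, and
let $M=Df(\bar x)$ have spectral radius less than one. The logistic and Ikeda
maps in their stable ranges are examples. We consider
\be\label{chain}
x^{(j)}_{n+1}=f(x^{(j)}_n)+\sigma^{(j)}_n\,\xi^{(j-1)}_n,\qquad j=1,2,\dots,
\ee
where $\xi^{(j)}_n=x^{(j)}_n-\bar x$, the input noise is $\xi^{(0)}_n=\zeta_n$,
and $\sigma^{(j)}_n=\pm1$ is the polarity of link $j$. The cascade of
Ref.~\cite{hsu} has $\sigma\equiv1$.

Every schedule can be written uniquely as
$\sigma^{(j)}_{n+j-1}=\ve^{(j)}_n\ve^{(j-1)}_n$, with $\ve^{(j)}_n=\pm1$ and
$\ve^{(0)}\equiv1$. We remove the transit delay and the known signs by putting
$u^{(j)}_n=\ve^{(j)}_n\xi^{(j)}_{n+j}$. With $g(u)=f(\bar x+u)-\bar x$,
Eq.~(\ref{chain}) becomes
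\be\label{frame}
u^{(j)}_n=u^{(j-1)}_n+\ve^{(j)}_n\,g\big(\ve^{(j)}_{n-1}u^{(j)}_{n-1}\big),
\qquad u^{(0)}=\zeta .
\ee

Expand $g(u)=\sum_{p\ge1}g_p(u,\dots,u)$ in symmetric $p$-linear maps, with
$g_1=M$. For any $\lambda<1$ above the spectral radius there is a norm $|\cdot|$
on $\mathbb R^N$ in which $\|M\|\le\lambda$. The norms $\|g_p\|$ grow at most
exponentially, and multiplying $|\cdot|$ by $b$ multiplies $\|g_p\|$ by
$b^{1-p}$. We may therefore assume that the expansion holds for $|u|<1$, with
\be\label{gp}
\|g_1\|\le\lambda,\qquad \|g_p\|\le1\quad(p\ge2).
\ee
Then $g$ is a contraction on a ball $|u|\le R<1$. For a sequence indexed by
$n\in\mathbb Z$ write $\|u\|=\sup_n|u_n|$. For a given input, a stage has at most
one solution with $\|u^{(j)}\|\le R$, which we call its \emph{response}. If the
noise vanishes before some time, the response is the trajectory of the chain
started at rest.

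The response has an exact expansion in planar rooted trees, of the kind used in
numerical analysis~\cite{butcher}. The one-vertex tree $\bullet$ has the value
$\bullet_n(u)=u_n$. If the root of $t$ carries the subtrees $t^1,\dots,t^p$, we
put $t_n(u)=g_p(t^1_{n-1}(u),\dots,t^p_{n-1}(u))$. Let $d(t)$ be the number of
leaves, $h(t)$ the height, and $\nu(t)$ the number of vertices with exactly one
child. Thus $d$ is the degree of the term and $h$ is the length of its memory.
If the leaves lie at depths $h_1,\dots,h_d$, Eq.~(\ref{gp}) gives
\be\label{treebound}
|t_n(u)|\le\lambda^{\nu(t)}\,|u_{n-h_1}|\cdots|u_{n-h_d}| .
\ee
We work with series of the form
\be\label{series}
\Phi(u)_n=u_n+\sum_{t\ne\bullet}c_n(t)\,t_n(u).
\ee
Splitting each tree at its root shows that the series $B_0$ with all $c_n(t)=1$
solves the one-stage equation $B_0(u)_n=u_n+g(B_0(u)_{n-1})$.

Two operations build the chain from $B_0$. The composition $\Phi\circ\Psi$ is
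obtained by grafting the trees of $\Psi$ on the leaves of the trees of $\Phi$; a
given tree arises in finitely many ways. The conjugate $\Phi^e(u)=e\,\Phi(eu)$
by a sign sequence $e$ is obtained by multiplying $c_n(t)$ by
\be\label{chi}
\chi_{n,t}(e)=e_n\,e_{n-h_1}\cdots e_{n-h_d}.
\ee
Conjugation respects composition, and the stages $l+1,\dots,m$ of
Eq.~(\ref{frame}) are described by
\be\label{segment}
\Phi_{l,m}=B_0^{\ve^{(m)}}\circ\dots\circ B_0^{\ve^{(l+1)}} .
\ee
The coefficients of $\Phi_{l,m}$ are integers that depend on the schedule and
not on $f$. This is why one schedule can serve all maps.

The trees with one leaf form the linear part of a series, and linear parts
multiply under composition. The linear part of $B_0$ is $(1-X)^{-1}$, where
$(Xu)_n=Mu_{n-1}$. Conjugation by the square wave
$e_n=(-1)^{\lfloor n/L\rfloor}$ turns $X^L$ into $-X^L$. A block with linear
part $(1-X^L)^{-q}$, followed by this conjugate of itself, therefore has the
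linear part
\be\label{square}
(1+X^L)^{-q}(1-X^L)^{-q}=(1-X^{2L})^{-q}.
\ee
This is the classical root-squaring identity. The case $L=q=1$ is opposite
pairing.

\section{Noise cascading}

Two obstacles stand in the way of an unlimited chain. In this section $N=1$, and
the input consists of independent, identically distributed variables $\eta_n$
with mean zero and variance $D$. Brackets denote the average over the noise.

The first obstacle is linear. Let $g(u)=Mu$, and let the first $m$ links have a
common period $T$ in time. Then the variance $V_m$ at stage $m$, averaged over a
period, satisfies
\be\label{periodic}
\frac{V_m}{D}\ \ge\ \int_0^{2\pi}\frac{d\phi}{2\pi}\,|1-M^Te^{i\phi}|^{-2q}
=\sum_{p\ge0}\binom{q+p-1}{p}^{2}M^{2Tp},\qquad q=\frac mT .
\ee
To see this, group the times into blocks of length $T$, as is usual for periodic
systems~\cite{khargonekar}. The chain becomes time invariant, with a $T\times T$
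transfer matrix $G(\phi)$, and
$V_m=(D/T)\int\mathrm{tr}\,(GG^\dagger)\,d\phi/2\pi$. The unit delay becomes a
cyclic shift $Z$ with corner entry $e^{i\phi}$, so $\det(1-MZ)=1-M^Te^{i\phi}$.
Each stage is $(1-MZ)^{-1}$ conjugated by a diagonal sign matrix, whence
$\det G=(1-M^Te^{i\phi})^{-m}$. The inequality of the arithmetic and geometric
means gives $\mathrm{tr}\,(GG^\dagger)/T\ge|\det G|^{2/T}$, and Parseval's
identity gives the series. Determinant arguments of this kind are related to
Bode's integral for periodic systems~\cite{sandberg}.

The bound is attained when $T$ is a power of two dividing $m$. Indeed, using
Eq.~(\ref{square}) with $L=1,2,\dots,T/2$ produces a block of $T$ stages with
period $T$ and transfer operator $(1-X^T)^{-1}$, and we repeat this block $q$
times. The cases $T=1$ and $T=2$ are the identical and the opposite-pairing
chains, and the first two terms of the series are the approximations of
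Ref.~\cite{hsu}. Any static arrangement of multipliers $\pm M$ is equivalent to
a schedule with $T=2$, so opposite pairing is the best such arrangement for even
$m$. For $M\ne0$ and any fixed $T$, however, the integral grows exponentially
with $m$.

The term $p=1$ shows that a bounded variance requires $(m/T)|M|^T$ to stay
bounded. The common period $T(m)$ of the first $m$ links must then obey
\be\label{necessary}
\liminf_{m\to\infty}\frac{T(m)}{\ln m}\ge\frac1{\ln(1/|M|)} .
\ee
In particular, a schedule that works for all $|M|<1$ has $T(m)/\ln m\to\infty$.

The second obstacle is nonlinear. Take logistic stages $r_jx(1-x)$ with
$1<r_j<3$, fixed links, and non-random initial data. Allow any linear feedback,
and let the filters leave any constant offsets $b_j$. Then
\be\label{logistic}
u^{(j)}_n=u^{(j-1)}_n+M_ju^{(j)}_{n-1}-r_j\big(u^{(j)}_{n-1}\big)^2+b_j,
\ee
where the $M_j$ are arbitrary. Summing over the stages shows that
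$u^{(j)}_{n-1}-\eta_{n-1}$ depends only on the noise up to time $n-2$. Summing
again at time $n$ gives
\[
u^{(m)}_n=\eta_n-(r_1+\dots+r_m)\,\eta_{n-1}^2+P\,\eta_{n-1}+P',
\]
where $P$ and $P'$ also depend only on the noise up to time $n-2$. The variance
is at least the mean of the variance conditioned on that noise. Minimizing the
latter over $P$, we find, for $\av{\eta^4}<\infty$,
\be\label{quadratic}
\mathrm{Var}\,u^{(m)}_n\ \ge\ D+(r_1+\dots+r_m)^2
\Big(\av{\eta^4}-D^2-\frac{\av{\eta^3}^2}{D}\Big).
\ee
The last factor is positive unless $\eta$ takes only two values. For uniform
noise it equals $4D^2/5$. Thus even the perfect linear feedback $M_j=0$ does not
give an unlimited chain of logistic maps. With $r_j=2$ and noise uniform on
$[-0.01,0.01]$, Eq.~(\ref{quadratic}) shows that the variance has doubled by
stage $97$.

Square waves alone do not help. In the block of $T$ stages built above,
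$\ve^{(j)}_n=1$ for all $j$ whenever $T$ divides $n$. The derivation of
Eq.~(\ref{quadratic}) applies unchanged at those times.

\section{Control of the nonlinear response}

Both obstacles can be overcome by mixing square waves with random periodic
signs. Fix integers $L_i$ such that
\be\label{L}
L_0=1,\qquad L_{i+1}\in\{L_i,2L_i\},\qquad \sum_i\frac1{L_i}<\infty,\qquad
\frac{\ln L_i}{i}\to0 .
\ee
For example, one may double whenever $L_i<(i+1)\ln^2(i+1)$, which keeps $L_i$
within constant factors of $i\ln^2i$. Choose sign sequences $e_0,e_1,\dots$ as
follows.
\begin{itemize}
\item If $L_{i+1}=2L_i$, then $e_i$ is the square wave
$(-1)^{\lfloor n/L_i\rfloor}$.
\item If $L_{i+1}=L_i$, then $e_i$ has period $L_i$, and its values in one period
are fair random signs, independent of each other and of all other choices.
\end{itemize}
The signs are drawn once and then kept. The schedule is
\be\label{schedule}
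\ve^{(j)}=\prod_{i\in I}e_i,\qquad\text{where}\quad j-1=\sum_{i\in I}2^i .
\ee
Equivalently, the block $B_i=\Phi_{0,2^i}$ of the first $2^i$ stages obeys
\be\label{recursion}
B_{i+1}=B_i^{e_i}\circ B_i .
\ee

Our main result is the following. {\sl With probability one, the schedule
(\ref{schedule}) has this property. For every dimension $N$, every
real-analytic $f$ with a fixed point, every $\mu<1$ above the spectral radius
of $M$, and every $\gamma>0$, there are constants $a_0,C>0$ such that each input
with $\|\zeta\|\le a_0$ has a response at all stages, and
\be\label{main}
\big|u^{(m)}_n-\zeta_n\big|\ \le\ C\,2^{-\gamma k}\,
\sup_{h\ge1}\mu^h|\zeta_{n-h}|
\ee
for all $n$, all $m\ge1$, and all $k\ge0$ such that $2^k$ divides $m$. The same
inequality holds when $\zeta$ and $u^{(m)}$ are replaced by the differences of
two such inputs and of their responses.} The proof is given in the Appendix.

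The case $k=0$ covers every stage and gives the unlimited chain:
\be\label{bounded}
\sup_{m,n}\big|x^{(m)}_n-\bar x\big|\le(1+C)\,\|\zeta\| .
\ee
No statistical assumption is made on the noise, so its correlation time is
arbitrary. At $m=2^k$ the right side of Eq.~(\ref{main}) is $O(m^{-\gamma})$.
There the chain reproduces its input, apart from the delay and the known signs.

Equation~(\ref{main}) also controls the correlation functions. Let $N=1$, and
let the noise be stationary with $\av{\zeta_n^2}=D$. Bound the supremum by the
sum over $h$ and use Minkowski's inequality. The root mean square of
$u^{(m)}_n-\zeta_n$ is then at most $c\,2^{-\gamma k}\sqrt D$, with
$c=C\mu/(1-\mu)$. The Cauchy--Schwarz inequality gives
\be\label{corr}
\Big|\av{u^{(m)}_nu^{(m)}_{n+\ell}}-\av{\zeta_n\zeta_{n+\ell}}\Big|
\le(2c+c^2)\,2^{-\gamma k}D,\qquad \ell\ge0 .
\ee
For independent noise of mean zero, the variance therefore tends to $D$ along
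$m=2^k$. No schedule can go below $D$, since $u^{(m)}_n$ is $\zeta_n$ plus a
function of the earlier noise.

The correlation time does not grow along the chain either. For independent
noise, set the input to zero up to time $n$. The new response at time $n+\ell$
is independent of $u^{(m)}_n$. By the difference form of Eq.~(\ref{main}), it
differs from the old response by $O(\mu^\ell\sqrt D)$ in root mean square. Hence
the covariance at lag $\ell$ is $O(D\mu^\ell)$, uniformly in $m$.

The first $2^i$ links have period $L_i$. For the example given after
Eq.~(\ref{L}),
\be
T(m)=O\big(\ln m\,(\ln\ln m)^2\big).
\ee
By Eq.~(\ref{necessary}), this is optimal up to the factor $(\ln\ln m)^2$.

Disturbances inside the chain are not amplified without bound. If a term
$v^{(j)}_n$ is added to the right side of Eq.~(\ref{frame}), we show in the
Appendix that
\be\label{local}
\|u^{(m)}\|\le C\Big(\|\zeta\|+\sum_{j=1}^m\|v^{(j)}\|\Big)
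\ee
whenever the bracket is at most $a_0$. The sum cannot be avoided, because kicks
$v^{(j)}_n$ with the same $n$ add up with unit gain under every schedule.

\section{Concluding remarks}

A single open-loop polarity schedule keeps an infinite chain of identical
analytic maps bounded under small noise of any color. No schedule of fixed
period can do this, even for a linear scalar map with $M\neq0$. Linear feedback
cannot do it for logistic maps. One could also bound the noise by weakening the
links enough, but any signal would then decay exponentially along the chain.
Here the links keep unit strength, and the input can be recovered arbitrarily
far downstream.

The result has limits. The constants $a_0$ and $C$ depend on $f$, $\mu$,
$\gamma$ and the signs that were drawn, and we have not estimated them
numerically. The elements must be identical and share a clock, and imperfections
are covered only to the extent of Eq.~(\ref{local}). The schedule is random, and
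we do not know an explicit one with the same property. We also do not know
whether finite smoothness of $f$ would suffice.

\begin{center}
{\large\bf Appendix}
\end{center}

Here we prove Eqs.~(\ref{main}) and (\ref{local}). To first order, a random step
of Eq.~(\ref{recursion}) cancels a coefficient or doubles it, with equal
probability. Its mean modulus is unchanged, but the mean of its $s$-th power is
multiplied by $2^{s-1}$, which is less than one for $s<1$. We therefore use
fractional moments, a device known from localization theory~\cite{aizenman}. The
higher-order terms are absorbed by shrinking the domain by summable amounts, as
in KAM theory.

\medskip\noindent{\bf 1. Weights and composition.}
Fix $0<\lambda<1$. For $0<s\le1$, $1\le\rho<1/\lambda$, $a>0$, and a series with
coefficients $c_n(t)$, define
\be\label{weight}
w_n(\Phi;s,\rho,a)=\sum_{t\ne\bullet}
\Big(|c_n(t)|\,\lambda^{\nu(t)}\rho^{h(t)}a^{d(t)-1}\Big)^s,\qquad
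\|\Phi\|_{s,\rho,a}=\sup_nw_n .
\ee
These quantities are nondecreasing in $\rho$ and $a$, and conjugation does not
change them.

For $t\ne\bullet$, the coefficient of $\Phi\circ\Psi$ is the sum of the
coefficients of $\Phi$, of $\Psi$, and of a remainder $Q$. The remainder collects
the graftings on a tree $t\ne\bullet$ of $\Phi$ in which at least one leaf
receives a tree other than $\bullet$. Under grafting, $\nu$ and $d-1$ are
additive, and the new height is at most the sum of the heights. Put
$y=\|\Psi\|_{s,\rho,a}$. Since $|b+b'|^s\le|b|^s+|b'|^s$,
\be\label{Q}
w_n(Q;s,\rho,a)\le\sum_{t\ne\bullet}
\Big(|c_n(t)|\,\lambda^{\nu(t)}\rho^{h(t)}a^{d(t)-1}\Big)^s
\big[(1+y)^{d(t)}-1\big],
\ee
where the $c_n(t)$ belong to $\Phi$. Adding the weights of $\Phi$ and $\Psi$
gives
\be\label{comp}
1+\|\Phi\circ\Psi\|_{s,\rho,a}\le
(1+y)\big(1+\|\Phi\|_{s,\rho,a(1+y)^{1/s}}\big).
\ee
If $y\le\delta\le1$, convexity gives
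$(1+y)^d-1\le(y/\delta)(1+\delta)^d\le(2y/\delta)(1+\delta)^{d-1}$, and so
\be\label{rem}
w_n(Q;s,\rho,a)\le\frac{2y}{\delta}\,
w_n\big(\Phi;s,\rho,a(1+\delta)^{1/s}\big).
\ee

\medskip\noindent{\bf 2. Blocks of fixed length.}
Let $H_l$ be the sum of $(\lambda^\nu\rho^ha^d)^s$ over all trees of height at
most $l$. Splitting at the root gives
\[
H_0=a^s,\qquad H_{l+1}\le a^s+(\lambda\rho)^sH_l+\rho^s\sum_{p\ge2}H_l^p .
\]
For small $a$, induction yields $H_l\le2a^s/[1-(\lambda\rho)^s]$ for all $l$.
Thus $\|B_0\|_{s,\rho,a}$ is finite for small $a$. By Eq.~(\ref{comp}), the same
holds for each $B_i$, with a threshold depending on $i$.

The block $B_i$ is determined by $e_0,\dots,e_{i-1}$. These sequences have period
$L_i$, so the coefficients of $B_i$ have period $L_i$ in $n$, and $B_i$ has
finitely many realizations. Its linear part is
\be\label{linear}
(1-X^{L_i})^{-q_i},\qquad q_i=2^i/L_i .
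\ee
This follows by induction. A square-wave step is Eq.~(\ref{square}). In a random
step, conjugation by $e_i$ fixes $X^{L_i}$, so the exponent doubles.

As $a\to0$, the weight of the trees with $d\ge2$ tends to zero by dominated
convergence. Since $\binom{q+p-1}{p}\le q^p$ for $q\ge1$, we obtain
\be\label{start}
\lim_{a\to0}\|B_i\|_{s,\rho,a}\le
\sum_{p\ge1}\big[2^i(\lambda\rho)^{L_i}\big]^{sp}.
\ee
The sequence $1/L_i$ is nonincreasing and summable, so $L_i/i\to\infty$. The
right side of Eq.~(\ref{start}) therefore decays faster than any exponential in
$i$. This is the purpose of the square waves: they let the iteration below start
for every $\lambda<1$.

\medskip\noindent{\bf 3. One step of the iteration.}
Fix $\gamma>0$ and $1<\rho<1/\lambda$. Choose $\rho_*\in(\rho,1/\lambda)$ and
$0<s<1/(1+\gamma)$. Then choose $\kappa$ and $\theta$ with
\[
2^{s-1}<\kappa<\theta<2^{-\gamma s}.
\]
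By Eqs.~(\ref{L}) and (\ref{start}), every sufficiently large $i_0$ has the
following three properties:
\begin{itemize}
\item[(i)] $\rho_*\prod_{i\ge i_0}2^{-1/(sL_i)}\ge\rho$;
\item[(ii)] $4L_i^2\theta^i\le\kappa-2^{s-1}$ for all $i\ge i_0$;
\item[(iii)] there is $a_*>0$ such that
$\|B_{i_0}\|_{s,\rho_*,a_*}\le\kappa^{i_0}$ for every realization.
\end{itemize}
Starting from $(\rho_{i_0},a_{i_0})=(\rho_*,a_*)$, define for $i\ge i_0$
\[
(\rho_{i+1},a_{i+1})=2^{-1/(sL_i)}(\rho_i,a_i),\qquad
A_i=\frac1{L_i}\sum_{n=0}^{L_i-1}w_n(B_i;s,\rho_i,a_i).
\]
Then $\rho_i\ge\rho$, the $a_i$ decrease to a limit $a_\infty>0$, and
$\|B_i\|_{s,\rho_i,a_i}\le L_iA_i$. Let $\mathbb E$ denote the average over the
schedule. We claim that
\be\label{step}
\mathbb E\,[A_{i+1}\mid e_0,\dots,e_{i-1}]\le\kappa\,\frac{L_{i+1}}{L_i}\,A_i
\qquad\text{whenever } A_i\le\theta^i .
\ee

Let $c_n(t)$ be the coefficients of $B_i$. By Eq.~(\ref{recursion}), those of
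$B_{i+1}$ are $[1+\chi_{n,t}(e_i)]\,c_n(t)$ plus those of the remainder $Q$. We
bound the two contributions to $A_{i+1}$ separately. Note that averaging the
weights of $B_i$ over $L_{i+1}$ consecutive times is the same as averaging them
over $L_i$.

For the remainder, use Eq.~(\ref{rem}) at $(\rho_{i+1},a_{i+1})$ with
$\delta=1/(2L_i)$. This is allowed, since $y\le L_iA_i\le L_i\theta^i\le\delta$
by (ii). Moreover $1+\delta\le2^{1/L_i}$, so $a_{i+1}(1+\delta)^{1/s}\le a_i$.
For every value of $e_i$, the remainder thus contributes at most
\be\label{remA}
4L_i^2A_i^2\le(\kappa-2^{s-1})A_i .
\ee

For the first-order part, $|1+\chi_{n,t}(e_i)|^s$ is $0$ or $2^s$. In a
square-wave step the contribution is therefore at most $2^sA_i$. In a random step
there are two kinds of trees.
\begin{itemize}
\item If $h(t)<L_i$, all leaves have depths between $1$ and $L_i-1$. The first
factor in Eq.~(\ref{chi}) is then independent of the others. Hence
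$\chi_{n,t}(e_i)$ is a fair sign, and $|1+\chi_{n,t}(e_i)|^s$ has mean $2^{s-1}$.
\item If $h(t)\ge L_i$, passing from $\rho_i$ to $\rho_{i+1}$ multiplies the
weight of $t$ by $2^{-h(t)/L_i}\le1/2$. The total factor is at most $2^{s-1}$.
\end{itemize}
In both kinds of step, the first-order part has conditional mean at most
$2^{s-1}(L_{i+1}/L_i)A_i$. Adding Eq.~(\ref{remA}) proves Eq.~(\ref{step}).

\medskip\noindent{\bf 4. Almost sure convergence.}
Let $J_i$ be the indicator of the event that $A_l\le\theta^l$ for all $l$ with
$i_0\le l<i$, and set $J_iA_i=0$ when $J_i=0$. Then $J_{i+1}\le J_i$, and
$J_{i+1}$ is determined by $e_0,\dots,e_{i-1}$. Equation~(\ref{step}) and (iii)
give, by induction,
\[
\mathbb E\,[J_iA_i]\le L_i\kappa^i,\qquad i\ge i_0 .
\]
By Markov's inequality, the probability that $A_i\le\theta^i$ fails for the first
time at $i$ is at most $L_i(\kappa/\theta)^i$. So, outside an event of
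probability at most $\sum_{i\ge i_0}L_i(\kappa/\theta)^i$, we have for all
$i\ge i_0$
\[
\|B_i\|_{1,\rho,a_\infty}\le\|B_i\|_{s,\rho,a_\infty}^{1/s}
\le(L_i\theta^i)^{1/s}=O(2^{-\gamma i}).
\]
The first inequality uses $\sum b_t\le(\sum b_t^s)^{1/s}$ for $b_t\ge0$. The last
estimate uses $\theta^{1/s}<2^{-\gamma}$ and $\ln L_i=o(i)$. By part 2, the
finitely many blocks with $i<i_0$ also have finite weight after $a_\infty$ is
decreased. The exceptional probability tends to zero as $i_0\to\infty$. Hence,
with probability one, there are $a>0$ and $C_1$ such that
\be\label{beta}
\beta_i:=\|B_i\|_{1,\rho,a}\le C_12^{-\gamma i}\qquad\text{for all } i\ge0 .
\ee
This statement involves only the schedule and the numbers $\lambda,\rho,\gamma$.
With probability one it holds for all admissible rational triples at once. From
now on we fix such a schedule.

\medskip\noindent{\bf 5. All stages.}
Let $f$, $\mu$ and $\gamma$ be given. We may increase $\gamma$ to a rational
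number. Choose rational $\lambda$ and $\rho$ such that $\lambda$ exceeds the
spectral radius of $M$ and $\lambda<1/\rho\le\mu$. We use the norm of
Eq.~(\ref{gp}), since a change of norm affects only the constants. Decrease $a$
in Eq.~(\ref{beta}) so that $a\le R$, and put
\[
\Gamma=\prod_{i\ge0}(1+\beta_i)^2<\infty,\qquad a'=a/\Gamma .
\]

The integer interval $[l,m)$ is a disjoint union of intervals of the form
$[p2^i,(p+1)2^i)$, with at most two of each length. By Eq.~(\ref{schedule}), the
stages $j$ with $j-1$ in such an interval form a conjugate of $B_i$. Compose
these blocks in order, using Eq.~(\ref{comp}) with $s=1$ at the amplitude $a'$.
By induction, $1+y$ is at most the product of the factors $1+\beta_i$ used so
far. Thus $a'(1+y)\le a$, and Eq.~(\ref{beta}) applies to the next block. This
gives
\be\label{all}
1+\|\Phi_{l,m}\|_{1,\rho,a'}\le\Gamma\qquad(0\le l<m).
\ee
If $l=0$ and $2^k$ divides $m$, the binary expansion of $m$ gives a decomposition
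into blocks with distinct $i\ge k$. Therefore
\be\label{dyadic}
\|\Phi_{0,m}\|_{1,\rho,a'}\le\prod_{i\ge k}(1+\beta_i)-1\le C_22^{-\gamma k}.
\ee

By Eqs.~(\ref{treebound}) and (\ref{all}), the series $\Phi_{l,m}(\zeta)$
converges absolutely for $\|\zeta\|\le a'$. The norms of its terms add up to at
most $\Gamma\|\zeta\|\le R<1$. We may therefore substitute it in the expansion of
$g$ and rearrange. So $u^{(m)}=\Phi_{0,m}(\zeta)$, which solves
Eq.~(\ref{frame}) formally, is an actual solution. It is bounded by $R$, and
hence it is the response.

Now let $\|\zeta\|,\|\zeta'\|\le a'/2$ and $t\ne\bullet$. Changing one leaf at a
time, and using $d\le2^{d-1}$, we get
\be\label{lip}
|t_n(\zeta)-t_n(\zeta')|\le\lambda^{\nu(t)}\rho^{h(t)}(a')^{d(t)-1}\,
\sup_{h\ge1}\rho^{-h}|\zeta_{n-h}-\zeta'_{n-h}| .
\ee
Multiply by the moduli of the coefficients of $\Phi_{0,m}$, sum over $t$, and use
Eq.~(\ref{dyadic}) and $1/\rho\le\mu$. This proves the difference form of
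Eq.~(\ref{main}). Taking $\zeta'=0$ proves Eq.~(\ref{main}) itself.

It remains to prove Eq.~(\ref{local}). By Eqs.~(\ref{all}) and (\ref{lip}), every
$\Phi_{l,m}$ has Lipschitz constant at most $\Gamma$ on the ball of radius
$a'/2$. On the ball of radius $a'/\Gamma$, the identity
$\Phi_{j,m}\circ\Phi_{j-1,j}=\Phi_{j-1,m}$ holds for the sums of the series, by
absolute convergence. The disturbed chain obeys
$u^{(j)}=\Phi_{j-1,j}(u^{(j-1)}+v^{(j)})$, so a telescoping sum gives
\[
u^{(m)}=\Phi_{0,m}(\zeta)+\sum_{j=1}^m
\Big[\Phi_{j-1,m}\big(u^{(j-1)}+v^{(j)}\big)-\Phi_{j-1,m}\big(u^{(j-1)}\big)\Big].
\]
Take $a_0=a'/(2\Gamma^2)$, and suppose that Eq.~(\ref{local}) holds with the
constant $\Gamma$ before stage $m$. Then all arguments in this formula have norm
at most $\Gamma a_0=a'/(2\Gamma)$. The Lipschitz bound gives Eq.~(\ref{local}) at
stage $m$, with the same constant. Thus Eqs.~(\ref{main}) and (\ref{local}) hold
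with this $a_0$ and $C=\max(C_2,\Gamma)$. Q.E.D.

\end{document}
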